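\documentclass[10pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\Gs}{\sigma}
\newcommand{\Gl}{\lambda}
\newcommand{\Gk}{\kappa}
\newcommand{\Gd}{\delta}
\newcommand{\Gvf}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\begin{document}

\title{Nonuniqueness in the Inverse Heat Conduction Problem\\
for Time-Dependent Media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that temperature and heat flux measurements on the whole boundary do
not determine a time-dependent medium, even in the plane. In every dimension
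$n\ge2$ we construct isotropic media, arbitrarily close to a homogeneous one,
which have the same Dirichlet-to-Neumann map. Their conductivities are distinct
and infinitely differentiable, and their heat capacities are H\"older continuous
of every order less than one. In the plane we also obtain anisotropic examples
with unit heat capacity which are not related by a change of variables. Both
results come from a multi-layer structure that carries a smooth temperature with
compact support.
\end{abstract}

\noindent{\footnotesize{\bf AMS subject classifications.} 35R30, 35K10, 35B60}

\noindent{\footnotesize{\bf Key words.} inverse heat conduction problem,
time-dependent media, nonuniqueness, unique continuation}

\section{Introduction}

Calder\'on's problem asks whether the conductivity of a body can be found from
its Dirichlet-to-Neumann (DtN) map. For smooth isotropic conductivities in
dimensions $n\ge3$ the answer is yes \cite{SU}, and the smoothness needed for this
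has recently been clarified. OpenAI \cite{OA} found two bounded measurable
conductivities in three dimensions with the same DtN map. Chen {\it et al.}
proved uniqueness in $W^{1,2}$ \cite{CJLT1} and nonuniqueness in $W^{1,p}$ for
$p<2$ \cite{CJLT2}. In the plane there are no such counterexamples. Astala and
P\"aiv\"arinta \cite{AP} proved uniqueness for all uniformly elliptic measurable
conductivities, and in the anisotropic case the only ambiguity is a change of
variables \cite{ALP}.

The corresponding problem for heat conduction is to find the heat capacity $\rho$
and the conductivity $\Gs$ in the equation $\rho\,\p_tu=\nabla\cdot\Gs\nabla u$.
If the coefficients do not depend on time, the stationary DtN map is the large
time limit of the data. In the plane, $\Gs$ is then determined without any
smoothness assumption. We refer to \cite{CK} for further results on
time-independent media. Much less is known when the medium changes during the
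measurement. Isakov \cite{Is} recovered a time-dependent potential, and Elayyan
and Isakov \cite{EI} recovered a moving inclusion. Feizmohammadi \cite{Fe} proved
uniqueness for smooth time-dependent $\rho$ and $\Gs$, in all dimensions, under a
condition on the diffusivity $\Gs/\rho$. This leaves the question of whether
uniqueness holds for general time-dependent media, and in particular whether the
planar theorems \cite{AP,ALP} have counterparts for them.

Here we answer this question in the negative, at a regularity just below
Lipschitz. In every dimension $n\ge2$ we construct a one-parameter family of
isotropic media with the same DtN map on the whole boundary and for all times.
The conductivities are $C^\infty$ and differ from each other at every instant. In
the plane one of them is identically $1$. The heat capacities are $C^\infty$ in
time and have any prescribed modulus of continuity $\omega$ with
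$\int_0^1dr/\omega(r)<\infty$. All the coefficients are as close to $1$ as we
please. In the plane we also construct anisotropic conductivities with the same
modulus of continuity and the same DtN map, for which the heat capacity is known
to be $1$, and which are not related by any change of variables.

Our method is to divide the temperature by a positive solution $w$ which equals
$1$ near the boundary. This is the classical transformation of Liouville and
Doob. In the stationary problem the maximum principle forces $w\equiv1$. To get
around this, Daud\'e {\it et al.} used partial data \cite{DKN}, or a nonzero
frequency together with a change of variables \cite{DHKN}, while in
\cite{OA,CJLT2} the multiplier has a source on a Cantor set. In the heat equation
$w$ can be fed by its initial values, and the only obstacle is unique
continuation in the space variables.

The main work is therefore to produce a nonzero solution with compact support in
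space. We use infinitely many concentric layers, each of which replaces one wave
by another. This exchange of waves goes back to Pli\'s \cite{Pl} and Miller
\cite{Mi}. Mandache \cite{Ma} refined it to moduli of continuity close to
Lipschitz, and Filonov \cite{Fi} used it to obtain a compactly supported
eigenfunction. Their elliptic examples need three space variables and an
anisotropic coefficient. We use two space variables and a scalar coefficient, by
alternating between waves which oscillate in the angle and waves which oscillate
in time. Only the latter decay faster when the heat capacity increases. The error
of the construction is removed by a correction adapted to a zero set, in the
spirit of \cite{Ho}.

Section 2 contains two transformations which preserve the DtN map. The layers are
designed in Section 3, and in Section 4 we obtain from them exact solutions with
compact support. The nonuniqueness theorems are stated and proved in Section 5.
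Section 6 gives some examples, and Section 7 says what remains open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Transformations preserving the DtN map}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\Om\subset\RR^n$ be a bounded domain with smooth boundary and let
$Q=\Om\times(0,\infty)$. A {\it medium} is a pair $(\rho,A)$ of a function and a
symmetric matrix function on $Q$, both bounded and uniformly positive, with
$\p_t\rho$ bounded. It is isotropic if $A=\Gs I$, and we then write $(\rho,\Gs)$.
For $f\in C_c^\infty(\p\Om\times(0,\infty))$, consider
\begin{equation}\label{heat}
\left\{
\begin{array}{ll}
\rho\,\p_tu=\nabla\cdot A\nabla u & \mbox{in } Q,\\
u=f & \mbox{on } \p\Om\times(0,\infty),\\
u=0 & \mbox{at } t=0.
\end{array}\right.
\end{equation}
The solution is the unique function which belongs to $L^2(0,T;H^1(\Om))$ for all
$T$, has trace $f$, and satisfies
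\begin{equation}\label{weak}
\int_Q\bigl(-u\,\p_t(\rho\xi)+A\nabla u\cdot\nabla\xi\bigr)\,dx\,dt=0
\quad\mbox{for all }\xi\in C_c^\infty(\Om\times[0,\infty)).
\end{equation}
The DtN map is defined by $\Lambda[\rho,A](f)=A\nabla u\cdot\nu$ on
$\p\Om\times(0,\infty)$, where $\nu$ is the outward normal. Our media will be
smooth near $\p\Om$, so that this flux has its classical meaning.

\begin{prop}\label{prop:iso}
Let $(\rho,\Gs)$ be an isotropic medium with $\Gs$ smooth, and let
$K\subset\Om$ be compact. Suppose that $w$ is a smooth, bounded and uniformly
positive function with bounded derivatives, that $w=1$ for $x\notin K$, and that
$\rho\,\p_tw=\nabla\cdot\Gs\nabla w$. Then
\[
\Lambda[\rho w^2,\Gs w^2]=\Lambda[\rho,\Gs].
\]
\end{prop}

\noindent{\it Proof}. Let $u$ solve \eqref{heat} and set $v=u/w$. For a test
function $\xi$ we have
\begin{align*}
-v\,\p_t(\rho w^2\xi)+\Gs w^2\nabla v\cdot\nabla\xi
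&=\bigl[-u\,\p_t(\rho w\xi)+\Gs\nabla u\cdot\nabla(w\xi)\bigr]\\
&\quad-\bigl[\rho\,(\p_tw)\,u\xi+\Gs\nabla w\cdot\nabla(u\xi)\bigr].
\end{align*}
The integral of the first bracket vanishes by \eqref{weak}, and that of the second
by the equation for $w$. So $v$ solves \eqref{heat} for the medium
$(\rho w^2,\Gs w^2)$. Since $v=u$ outside $K$, the fluxes agree. \qed

\medskip

This transformation changes the heat capacity. The next one keeps it equal to
$1$, by passing to coordinates which move with the heat carried by $w$.

\begin{prop}\label{prop:aniso}
Let $(1,A)$ be a medium and let $K\subset\Om$ be compact. Suppose that $\Phi$ and
$J=A\nabla\Phi$ are smooth, vanish for $x\notin K$, and are $O(e^{-ct})$ together
with all their derivatives, for some $c>0$. Suppose also that
$\p_t\Phi=\nabla\cdot J$, and set $w=1+\eps\Phi$. For small $|\eps|$ there is a
smooth family of diffeomorphisms $X_t$ of $\Om$, equal to the identity outside
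$K$, such that the conductivity
\begin{equation}\label{Aeps}
A_\eps(y,t)=DX_t(y)^{-1}A(X_t(y),t)\,DX_t(y)^{-T}
\end{equation}
satisfies
\[
\Lambda[1,A_\eps]=\Lambda[1,A]\quad\mbox{and}\quad
\det A_\eps(y,t)=(w^2\det A)(X_t(y),t).
\]
Moreover, $X_t(y)-y$ and each of its derivatives in $(y,t)$ are $O(\eps)$.
\end{prop}

\noindent{\it Proof}. Let $b=-\eps J/w$, so that $\p_tw+\nabla\cdot(wb)=0$. Since
$b$ and its derivatives are $O(|\eps|e^{-ct})$, its flow can be started from the
identity at $t=\infty$:
\[
X_t(y)=y-\int_t^\infty b(X_{t'}(y),t')\,dt'.
\]
These maps are diffeomorphisms with the stated bounds, and they fix the points
outside $K$. The quantity $w(X_t,t)\det DX_t$ does not depend on $t$ and tends to
$1$ as $t\to\infty$. Hence $w\,dx=dy$ when $x=X_t(y)$, which gives the formula for
$\det A_\eps$.

Let $u$ solve \eqref{heat} and write $u=wv$. Since $A\nabla w=-wb$, identity
\eqref{weak} becomes
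\[
\int_Q\bigl(-v\,(\p_t\xi+b\cdot\nabla\xi)+A\nabla v\cdot\nabla\xi\bigr)\,w\,dx\,dt=0.
\]
After the substitution $x=X_t(y)$, this is \eqref{weak} for the medium
$(1,A_\eps)$ and the function $v(X_t(y),t)$. This function equals $u$ outside $K$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Multi-layer structures}\label{sec:layers}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $\omega$ is a continuous, increasing and concave function on $[0,1]$
such that
\begin{equation}\label{nonosgood}
\omega(0)=0\quad\mbox{and}\quad\int_0^1\frac{dr}{\omega(r)}<\infty.
\end{equation}
We denote by $C^\omega$ the class of bounded functions with
$|g(P)-g(P')|\le C\omega(|P-P'|)$ for $|P-P'|\le1$. By concavity $\omega(r)/r$ is
nonincreasing, and in particular $\omega(r)\ge\omega(1)r$. Thus $C^\omega$ contains
the bounded Lipschitz functions. It is stable under products and under Lipschitz
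changes of variables.

In this section and the next we work on the cylinder with coordinates
$(s,\theta)\in\RR\times(\RR/2\pi\ZZ)$, and $\nabla$ and $\Delta$ refer to these
coordinates. We fix $\eta\in(0,1/10)$, take a large integer $k_0$, and define
$\Gk_0>0$ and $\Gl$ by
\[
k_0^2=\Gk_0^2+\Gl,\qquad \Gk_0^2=\eta\Gl.
\]
The constants $c,C>0$ may depend on $\omega$ and $\eta$, but not on $k_0$ or on the
index $j$ of a layer. The integer $k_0$ is taken large in terms of these
constants.

A {\it wave} is a pair $(k,\tau)$ of an integer $k\ge1$ and a number $\tau\ge0$.
For a constant heat capacity $r$, the function
$\re\exp(-qs+ik\theta+(i\tau-\Gl)t)$ solves $r\p_tu=\Delta u$ if
\[
q=q(r)=\sqrt{k^2+(i\tau-\Gl)r}.
\]
We use the principal branch, and call $m(r)=\re q(r)$ the rate of the wave. A wave
is {\it standing} if $\tau=0$, and {\it travelling} if $k=1$ and $\tau>0$. Let
$\Gk=m(1)$ and $|r-1|\le\eta/2$. For a standing wave with $\Gk\ge\Gk_0$ we have
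$m(r)^2=\Gk^2-\Gl(r-1)\ge\Gk^2/2$, and hence
\begin{equation}\label{standing}
-\eta^{-1}\le m'(r)/m(r)\le0.
\end{equation}
For a travelling wave we have $q'=(q-1/q)/(2r)$ and $|q|^2\ge\Gl r-1$, so that
\begin{equation}\label{travelling}
\frac{m'(r)}{m(r)}=\frac{1-|q|^{-2}}{2r}\in\Bigl[\frac25,\frac35\Bigr].
\end{equation}
For both kinds of waves, the relations $|q|^2=2m^2-k^2+\Gl r$,
$k^2\le m^2+\Gl r$ and $\tau r\le|q|^2$ show that, when $\Gk\ge\Gk_0$,
\begin{equation}\label{size}
m(r)\ge\Gk/2,\qquad |q(r)|+|q'(r)|\le C\Gk,\qquad k^2+\tau+\Gl\le C\Gk^2.
\end{equation}

The following lemma selects the waves. Each new wave is slightly slower than the
previous one in the layer where they meet. The rates nevertheless tend to
infinity, because of the difference between \eqref{standing} and
\eqref{travelling}.

\begin{lemma}\label{lem:waves}
There are waves $(k_j,\tau_j)$, $j\ge0$, starting with $(k_0,0)$, standing for even
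$j$ and travelling for odd $j$, with the following property. Let $m_j$ be their
rates, and set
\[
\Gk_j=m_j(1),\qquad h_j=\Gk_j^{-1/3},\qquad \Gd_j=\omega(h_j),\qquad
r_j=1-(-1)^j\Gd_j.
\]
Then
\begin{gather}
\Gd_j\Gk_j/10\le m_j(r_j)-m_{j+1}(r_j)\le\Gd_j\Gk_j/5,\label{gap}\\
(1+\Gd_j/10)\Gk_j\le\Gk_{j+1}\le2\Gk_j,\label{growth}
\end{gather}
and $\sum_j4h_j<\eta/2$. In particular, $\Gk_j\to\infty$.
\end{lemma}

\noindent{\it Proof}. Suppose that the $j$-th wave has been chosen and
$\Gk_j\ge\Gk_0$. Then $\Gd_j\le\Gd_0$ is as small as we wish.

Let $j$ be even. The function $\tau\mapsto\re\sqrt{1+(i\tau-\Gl)r_j}$ is
continuous, vanishes at $0$, and tends to infinity. So \eqref{gap} can be achieved
by a travelling wave. Since $r_j<1$, \eqref{standing} gives $m_j(r_j)\ge\Gk_j$, and
\eqref{travelling} gives
\[
\Gk_{j+1}\ge(1+2\Gd_j/5)\,m_{j+1}(r_j)\ge(1+2\Gd_j/5)(1-\Gd_j/5)\Gk_j
\ge(1+\Gd_j/10)\Gk_j.
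\]

Let $j$ be odd. In the interval $[\Gk_j/2,2\Gk_j]$, consecutive values of
$\sqrt{k^2-\Gl r_j}$, $k\in\mathbb N$, differ by at most $C$. Since
$\Gd_j\Gk_j\ge\omega(1)\Gk_j^{2/3}$ is large, \eqref{gap} can be achieved by a
standing wave. Now $r_j>1$, so that
\[
\Gk_{j+1}\ge m_{j+1}(r_j)\ge m_j(r_j)-\Gd_j\Gk_j/5\ge(1+\Gd_j/5)\Gk_j.
\]
In both cases \eqref{standing} and \eqref{travelling} also give
$\Gk_{j+1}\le(1+C\Gd_j)\Gk_j\le2\Gk_j$.

Finally, \eqref{growth} implies $h_j-h_{j+1}\ge c\,h_j\omega(h_j)$. Therefore
\[
\sum_jh_j\le C\sum_j\frac{h_j-h_{j+1}}{\omega(h_j)}
\le C\int_0^{h_0}\frac{dr}{\omega(r)},
\]
which tends to $0$ as $k_0\to\infty$ by \eqref{nonosgood}. \qed

\medskip

Let $s_0=\eta/2$ and $s_{j+1}=s_j+4h_j$, so that $s_j$ increases to a limit
$s_\infty<\eta$. The $j$-th layer is $[s_j,s_{j+1}]$. Fix a smooth function
$\chi:\RR\to[0,1]$ which equals $0$ near $(-\infty,0]$ and $1$ near $[1,\infty)$. We
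define an even, time-independent heat capacity $\rho_0(s)$ as follows. We set
$\rho_0=1$ for $s\ge s_\infty$, and
\[
\rho_0(s)=r_j+(r_{j+1}-r_j)\,\chi\Bigl(\frac{s-s_j-3h_j}{h_j}\Bigr)
\quad\mbox{for } s_j\le s\le s_{j+1}.
\]
Thus $\rho_0=r_j$ on $I_j=[s_j,s_j+3h_j]$. To define $\rho_0$ in the core
$|s|\le s_0$, fix a smooth odd function $\beta$, depending only on $\eta$, such that
$0\le\beta\le1$ for $s\ge0$ and $\beta=1$ for $s\ge s_0/2$. Let
\begin{equation}\label{core}
p_0(s)=m_0(r_0)\beta(s),\qquad
\rho_0=\Gl^{-1}(k_0^2-p_0^2+p_0')\quad\mbox{for }|s|\le s_0.
\end{equation}
This equals $r_0$ near $s_0$. Since $m_0(r_0)^2/\Gl=\eta+\Gd_0$, we have
$|\rho_0-1|\le3\eta$ everywhere if $k_0$ is large.

We claim that $\rho_0\in C^\omega$. Indeed, $\rho_0$ is smooth for $|s|<s_\infty$.
Let $s$ be in the $j$-th layer and $0<s'-s\le1$. If $s'-s\ge h_j$, then
$|\rho_0(s')-\rho_0(s)|\le2\Gd_j\le2\omega(s'-s)$. If $s'-s<h_j$, then $s'$ lies in
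the same layer or in $I_{j+1}$, and the difference is at most
$C(s'-s)\omega(h_j)/h_j\le C\omega(s'-s)$.

We now look for exact solutions to $\rho_0\p_tu=\Delta u$ of the form
\[
\Gvf_j=\re F_j,\qquad F_j=f_j(s)\,e^{ik_j\theta+(i\tau_j-\Gl)t},\qquad
f_j'=-p_jf_j.
\]
This requires the Riccati equation
\begin{equation}\label{riccati}
p_j'=p_j^2-q_j(\rho_0)^2,
\end{equation}
where $q_j(r)^2=k_j^2+(i\tau_j-\Gl)r$. For $j=0$ it holds on
$[-s_0,s_0+3h_0]$ by \eqref{core}, and we normalize $f_0(0)=1$. For $j\ge0$, let
$p_{j+1}$ be the solution which equals the constant $q_{j+1}(r_{j+1})$ on
$I_{j+1}$.

\begin{lemma}\label{lem:modes}
The solution $p_{j+1}$ exists on the $j$-th layer, and there
\begin{equation}\label{wkb}
|p_{j+1}-q_{j+1}(\rho_0)|\le C\Gd_j\Gk_j^{1/3}.
\end{equation}
If $f_{j+1}$ is normalized so that $|f_{j+1}|=|f_j|$ at the midpoint of $I_j$, then
\begin{equation}\label{ratio}
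\begin{aligned}
|f_{j+1}|&\le e^{-c\Gk_j^{1/3}}|f_j| &&\mbox{on }[s_j,\ s_j+h_j],\\
|f_j|&\le e^{-c\Gk_j^{1/3}}|f_{j+1}| &&\mbox{on }[s_j+2h_j,\ s_j+3h_j].
\end{aligned}
\end{equation}
For $j\ge1$, both $|f_j|$ on $I_j$ and $|f_{j+1}|$ on the $j$-th layer are at most
$e^{-c\Gk_j^{2/3}}$.
\end{lemma}

\noindent{\it Proof}. Write $q(s)=q_{j+1}(\rho_0(s))$ and $e=p_{j+1}-q$. Then
$e'=e(2q+e)-q'$ and $e(s_{j+1})=0$. By \eqref{size} we have $\re q\ge\Gk_j/2$ and
$|q'|\le C\Gk_j\Gd_j/h_j$. Hence, as long as $0<|e|\le\Gk_j/2$,
\[
|e|'\ge\Gk_j|e|/2-C\Gk_j\Gd_j/h_j.
\]
So $|e|$ cannot exceed $2C\Gd_j/h_j$ as $s$ decreases. This number is much smaller
than $\Gk_j/2$, and we get the existence of $p_{j+1}$ and \eqref{wkb}.

On $I_j$ we have $p_j=q_j(r_j)$. Thus \eqref{gap} and \eqref{wkb} give
\[
\frac{d}{ds}\log\frac{|f_{j+1}|}{|f_j|}=\re p_j-\re p_{j+1}\ge\frac{\Gd_j\Gk_j}{20}.
\]
Since $\Gd_j\Gk_jh_j\ge\omega(1)\Gk_j^{1/3}$, we obtain \eqref{ratio}.

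On the $j$-th layer, $\re p_j$ and $\re p_{j+1}$ are at least $\Gk_j/3$ where they
are defined. It follows that both amplitudes are bounded there by
$a_j=|f_j(s_j)|$, and that $a_{j+1}\le a_je^{-4h_j\Gk_j/3}$. As $a_0\le1$ and
$\Gk_{j+1}\le2\Gk_j$, the last assertion follows. \qed

\medskip

We join these solutions by switching each of them on or off where it is much
smaller than its neighbor. Let $\Gvf^0$ be even in $s$, equal to $\Gvf_0$ for
$|s|\le s_0$, equal to $0$ for $|s|\ge s_\infty$, and given on the $j$-th layer by
\begin{equation}\label{phi0}
\Gvf^0=\Bigl[1-\chi\Bigl(\frac{s-s_j-2h_j}{h_j}\Bigr)\Bigr]\Gvf_j
+\chi\Bigl(\frac{s-s_j}{h_j}\Bigr)\Gvf_{j+1}.
\end{equation}
By \eqref{size} and \eqref{riccati}, each derivative of $\rho_0$, of the cutoffs,
and of $p_j$ and $p_{j+1}$ is bounded on this layer by a power of $\Gk_j$. So
Lemma \ref{lem:modes} shows that
\begin{equation}\label{flat}
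|\p^\alpha\Gvf^0|\le C_{\alpha,l}\,\Gk_j^{-l}e^{-\Gl t}
\quad\mbox{on the $j$-th layer, for all $\alpha$, $l$ and $j\ge1$}.
\end{equation}
In particular, $\Gvf^0$ is $C^\infty$ on the whole cylinder for $t\ge0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Temperatures with compact support}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The function $\Gvf^0$ is only an approximate solution. In this section we absorb
the error, either into the heat capacity or into an anisotropic conductivity.

\begin{prop}\label{prop:exact}
If $k_0$ is large enough, the following hold on the cylinder for $t\ge0$.
\begin{itemize}
\item[{\rm(i)}] There are functions $\rho$ and $\Gvf$ such that
\[
\rho\,\p_t\Gvf=\Delta\Gvf.
\]
The function $\Gvf$ is smooth, vanishes for $|s|\ge s_\infty$, and equals
$e^{-\Gl t}\cos k_0\theta$ at $s=0$. All its derivatives are $O(e^{-\Gl t})$.
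\item[{\rm(ii)}] There is a symmetric matrix function $B$ with $\det B=1$ such that
\[
\rho_0\,\p_t\Gvf^0=\nabla\cdot B\nabla\Gvf^0.
\]
\end{itemize}
The differences $\rho-\rho_0$ and $B-I$ are smooth with bounded derivatives of all
orders, vanish for $|s|\ge s_\infty$, and are at most $\eta$ in norm.
\end{prop}

Before the proof we point out the difficulty in (i). One would like to define
$\rho=\Delta\Gvf^0/\p_t\Gvf^0$, but the denominator changes sign. We must first
alter $\Gvf^0$ so that the numerator vanishes on the zero set of the denominator,
and we must do so without moving this set.

\medskip

\noindent{\it Proof of Proposition \ref{prop:exact}}. We work in $s>0$ and extend
the results by reflection. The error
\[
E=\Delta\Gvf^0-\rho_0\p_t\Gvf^0
\]
is supported in the interiors of the intervals in \eqref{ratio}, which we call
{\it zones}. Consider a zone in the $j$-th layer. There $\rho_0$ is constant. One of
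the two waves in \eqref{phi0}, say $\Gvf_i$, has cutoff equal to $1$, and the other
one is much smaller. Let $N=|F_i|=e^{-\Gl t}|f_i(s)|$.

We call a function on the zone {\it tame} if it and each of its derivatives in
$(s,\theta,t)$ are bounded by a constant times a power of $\Gk_j$. We call it
{\it negligible} if it and each of its derivatives are $O(\Gk_j^{-l})$ for every
$l$. The constants must be independent of $j$, $k_0$ and $t\ge0$. A product of a
tame and a negligible function is negligible. The functions $\Gvf_i/N$ and the
derivatives of $\log N$ are tame. By \eqref{ratio}, the functions
$(\Gvf^0-\Gvf_i)/N$ and $E/N$ are negligible.

Set $d=\p_t\Gvf^0$. We first show that
\begin{equation}\label{lower}
|\nabla\Gvf^0|\ge cN\quad\mbox{and}\quad|\nabla d|\ge cN\quad\mbox{on the zone}.
\end{equation}
Let $Z$ be either $F_i$ or $\p_tF_i=(i\tau_i-\Gl)F_i$, so that $|Z|\ge N$. We have
\[
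\p_s\re Z=-\re p_i\,\re Z+\im p_i\,\im Z,\qquad \p_\theta\re Z=-k_i\im Z.
\]
Since $k_i\ge1$, $\re p_i\ge1$ and $|p_i|\le C\re p_i$, it follows that
$|Z|\le C|\nabla\re Z|$. The contribution of the smaller wave is $N$ times a
negligible function, and \eqref{lower} follows.

To prove (i), define on the zone
\[
g=-\frac{E}{2|\nabla d|^2},\qquad \Gvf=\Gvf^0+d^2g.
\]
By \eqref{lower}, $N^2/|\nabla d|^2$ is tame. Hence $Ng$ is negligible, and so are
\[
e_1=2g\,\Delta d+4\nabla d\cdot\nabla g+d\,\Delta g,\qquad
e_2=2g\,\p_td+d\,\p_tg.
\]
Since $\Delta(d^2g)=2|\nabla d|^2g+de_1=-E+de_1$ and $\p_t(d^2g)=de_2$, we get
\[
\Delta\Gvf=(\rho_0+e_1)\,d,\qquad \p_t\Gvf=(1+e_2)\,d.
\]
Therefore $\rho\,\p_t\Gvf=\Delta\Gvf$ holds with
\[
\rho=\frac{\rho_0+e_1}{1+e_2}.
\]
Outside the zones we set $\Gvf=\Gvf^0$ and $\rho=\rho_0$. The functions
$(\Gvf-\Gvf^0)/N$ and $\rho-\rho_0$ are negligible, and they vanish near the ends
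of each zone. Since $\Gk_j\to\infty$, both $\Gvf-\Gvf^0$ and $\rho-\rho_0$ extend
smoothly by zero across $s=s_\infty$. Since $\Gk_j\ge\Gk_0$, we have
$|\rho-\rho_0|\le\eta$ when $k_0$ is large. Together with \eqref{flat}, this proves
(i).

To prove (ii), note that on the zone $E=\re(a(s,t)e^{ik\theta})$, where $k\ge1$ is
the angular frequency of the smaller wave. So the vector field
\[
G=\Bigl(0,\ -\re\frac{a(s,t)e^{ik\theta}}{ik}\Bigr)
\]
satisfies $\nabla\cdot G=-E$, and $G/N$ is negligible. Let
$\mathbf e=\nabla\Gvf^0/|\nabla\Gvf^0|$, and write
$G/|\nabla\Gvf^0|=g_1\mathbf e+g_2\mathbf e^\perp$. By \eqref{lower}, $\mathbf e$
is tame and $g_1,g_2$ are negligible. In the basis
$(\mathbf e,\mathbf e^\perp)$ define
\[
B=\begin{bmatrix}1+g_1&g_2\\ g_2&\dfrac{1+g_2^2}{1+g_1}\end{bmatrix},
\]
and set $B=I$ outside the zones. Then $\det B=1$ and
$B\nabla\Gvf^0=\nabla\Gvf^0+G$, so that
$\nabla\cdot B\nabla\Gvf^0=\Delta\Gvf^0-E=\rho_0\p_t\Gvf^0$. The matrix $B-I$ is
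negligible and vanishes near the ends of each zone, and we conclude as before.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Media with the same boundary measurements}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to place the cylinder inside $\Om$. Let $U$ be any ball whose closure
lies in $\Om$. After a translation, $U=\{|x|<2a\}$. Fix a smooth function $\zeta(s)$
with values in $[0,1]$, compactly supported in $|s|<2\eta$ and equal to $1$ for
$|s|\le\eta$.

Write $x=(x',x_n)$ and $r=|x'|$. With $R=\eta a$, introduce $(s,\theta)$ by
\[
(r-a,\ x_n)=Re^s(\cos\theta,\sin\theta),\qquad |s|<2\eta.
\]
This defines an open set whose closure lies in $U\cap\{r>0\}$. When $n=2$ it is a
pair of annuli. With $\rho$ and $\Gvf$ from Proposition \ref{prop:exact}(i), we
define on this set
\begin{equation}\label{medium}
\Gs_*=(a/r)^{(n-2)\zeta(s)},\qquad
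\rho_*=\Gs_*\,e^{-2s\zeta(s)}\rho(s,\theta,t/R^2),\qquad
\Phi=\Gvf(s,\theta,t/R^2).
\end{equation}
Elsewhere we set $\Gs_*=\rho_*=1$ and $\Phi=0$. Near the support of $\Phi$ we have
$\Gs_*=(a/r)^{n-2}$. This factor cancels the first order term of the Laplacian in
the variable $r$, and so
\[
\nabla\cdot\Gs_*\nabla\Phi=\Gs_*(\p_r^2+\p_{x_n}^2)\Phi
=\Gs_*R^{-2}e^{-2s}(\p_s^2+\p_\theta^2)\Gvf=\rho_*\,\p_t\Phi.
\]
Moreover, $|\Gs_*-1|+|\rho_*-1|\le C_n\eta$, where $C_n$ depends only on $n$. For
every $t\ge0$ the function $\Phi(\cdot,t)$ is not identically zero. Applying
Proposition \ref{prop:iso} with $w=1+\eps\Phi$, we arrive at our main result.

\begin{theorem}\label{thm:iso}
Let $n\ge2$, let $\Om\subset\RR^n$ be a bounded smooth domain, let $U$ be a ball
whose closure lies in $\Om$, and let $\omega$ be a concave modulus of continuity
satisfying \eqref{nonosgood}. For every $\Gd>0$ there are $\eps_0>0$ and isotropic
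media
\[
(\rho_\eps,\Gs_\eps)=(1+\eps\Phi)^2(\rho_*,\Gs_*),\qquad|\eps|<\eps_0,
\]
with the following properties.
\begin{itemize}
\item[{\rm(a)}] The map $\Lambda[\rho_\eps,\Gs_\eps]$ does not depend on $\eps$.
\item[{\rm(b)}] If $\eps\ne\eps'$, then $\Gs_\eps(\cdot,t)\ne\Gs_{\eps'}(\cdot,t)$
for every $t\ge0$.
\item[{\rm(c)}] The conductivity $\Gs_\eps$ is $C^\infty$. The heat capacity
$\rho_\eps$ belongs to $C^\omega$ and is $C^\infty$ in $t$.
\item[{\rm(d)}] Both coefficients equal $1$ outside $U$, and
$|\rho_\eps-1|+|\Gs_\eps-1|<\Gd$ everywhere.
\end{itemize}
If $n=2$, then $\Gs_*\equiv1$.
\end{theorem}

All these media have the same diffusivity. So the conductivity is not determined
even if the diffusivity is known in advance.

We next keep the heat capacity equal to $1$, and take $n=2$. Recall that a change
of variables $F$ acts on a conductivity by
\[
F_*A=\frac{(DF)A(DF)^T}{|\det DF|}\circ F^{-1}.
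\]
In the plane $\det F_*A=(\det A)\circ F^{-1}$. In particular, a conductivity with
determinant $1$ is carried to another one with determinant $1$.

\begin{theorem}\label{thm:aniso}
Let $n=2$, and let $\Om$, $U$, $\omega$ and $\Gd$ be as in Theorem \ref{thm:iso}.
There are symmetric conductivities $A,\tilde A\in C^\omega$, equal to $I$ outside
$U$ and within $\Gd$ of $I$ everywhere, such that
\[
\Lambda[1,A]=\Lambda[1,\tilde A].
\]
We have $\det A\equiv1$, while $\det\tilde A(\cdot,t)\not\equiv1$ for every $t\ge0$.
Hence at no time is $\tilde A(\cdot,t)$ obtained from $A(\cdot,t)$ by a change of
variables.
\end{theorem}

\noindent{\it Proof}. We use a radial coordinate for which $\rho_0$ becomes the
area element. For $|s|<2\eta$ let
\[
\vartheta(s)=\Bigl(1+2\int_0^s\rho_0\Bigr)^{1/2},\qquad
\Psi(s,\theta)=a\,\vartheta(s)(\cos\theta,\sin\theta).
\]
This is a bi-Lipschitz $C^1$ map onto an annulus whose closure lies in $U$. In the
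orthonormal polar frame $D\Psi=a\diag(\rho_0/\vartheta,\vartheta)$, and the
Jacobian is $a^2\rho_0$. In this frame, and with $B$ from
Proposition \ref{prop:exact}(ii), we define at the point $x=\Psi(s,\theta)$
\[
A=\rho_0^{-1}\,D\,B(s,\theta,t/a^2)\,D,\qquad
D=\diag(\rho_0\vartheta^{-\zeta},\vartheta^{\zeta}),\qquad
\Phi=\Gvf^0(s,\theta,t/a^2).
\]
Outside the annulus we set $A=I$ and $\Phi=0$. Then $A\in C^\omega$, $\det A=1$, and
$A-I=O(\eta)$ with an absolute constant. Since $\zeta=1$ near the support of
$\Phi$, the substitution $x=\Psi(s,\theta)$ in the weak form of the equation gives
$\p_t\Phi=\nabla\cdot A\nabla\Phi$.

The matrix $A$ and the map $\Psi^{-1}$ are smooth away from the circles
$s=\pm s_\infty$, and on the $j$-th layer each of their derivatives is bounded by a
power of $\Gk_j$. By \eqref{flat}, the functions $\Phi$ and $A\nabla\Phi$ are
therefore smooth everywhere, and all their derivatives are $O(e^{-\Gl t/a^2})$.

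So Proposition \ref{prop:aniso} applies, and we take $\tilde A=A_\eps$ with a small
$\eps\ne0$. By \eqref{Aeps}, $A_\eps$ belongs to $C^\omega$ and tends to $A$
uniformly as $\eps\to0$. Finally,
$\det A_\eps(y,t)=(1+\eps\Phi(X_t(y),t))^2$, which is not identically $1$ for any
$t$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\noindent{\bf Example 1}. For $p>1$ the function
\[
\omega(r)=r\,\bigl(p+\log(1/r)\bigr)^p
\]
is increasing and concave on $[0,1]$ and satisfies \eqref{nonosgood}. With this
choice, the coefficients in Theorems \ref{thm:iso} and \ref{thm:aniso} are H\"older
continuous of every order less than $1$. For $n=2$, formula \eqref{medium} gives a
nonzero smooth solution to $\rho_*\p_t\Phi=\Delta\Phi$ which vanishes outside a
fixed compact set at all times. No such solution exists for Lipschitz
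coefficients, by the unique continuation theorem of Escauriaza and Fern\'andez
\cite{EF}. So our method cannot reach Lipschitz media. We note that
\eqref{nonosgood} is the negation of Osgood's condition, which is essentially the
threshold for unique continuation in the elliptic case \cite{Ma,Je}.

\medskip

\noindent{\bf Example 2}. A time-dependent heat capacity is also modelled by the
equation $\p_t(\rho u)=\nabla\cdot\Gs\nabla u$. On a finite interval $(0,T)$,
nonuniqueness for this equation follows by reversing time. Let $\rho$, $\Gs$ and
$w$ be the functions $\rho_*$, $\Gs_*$ and $1+\eps\Phi$ of Theorem \ref{thm:iso},
evaluated at time $T-t$. Then $\rho\,\p_tw+\nabla\cdot\Gs\nabla w=0$, and for
$v=u/w$ we have
\[
\p_t(\rho w^2v)-\nabla\cdot\Gs w^2\nabla v
=w\bigl(\p_t(\rho u)-\nabla\cdot\Gs\nabla u\bigr).
\]
Thus $(\rho,\Gs)$ and $(\rho w^2,\Gs w^2)$ have the same DtN map on $(0,T)$.

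\medskip

\noindent{\bf Example 3}. The background need not be homogeneous. Take any smooth
isotropic medium on $\overline\Om\times[0,T]$. After a smooth change which is small
in the uniform norm, we may assume that on a small ball $U$ its coefficients are
functions $\bar\rho(t)$ and $\bar\Gs(t)$ of time alone. Let
$\bar t(t)=\int_0^t\bar\Gs/\bar\rho$, and replace the coefficients in $U$ by
\[
\rho=\bar\rho(t)\,\rho_*(x,\bar t(t)),\qquad \Gs=\bar\Gs(t)\,\Gs_*(x),
\]
with $\rho_*,\Gs_*$ from \eqref{medium}. Then $w=1+\eps\Phi(x,\bar t(t))$ satisfies
the hypotheses of Proposition \ref{prop:iso} on $(0,T)$. Hence every smooth
isotropic medium is a uniform limit of $C^\omega$ media, with smooth
conductivities, which are not determined by their DtN maps.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

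Complete boundary measurements do not determine a time-dependent medium in any
dimension $n\ge2$, even if the medium is almost homogeneous and almost Lipschitz.
In particular, the uniqueness theorems for stationary planar conductivities do not
extend to heat conduction in time-dependent media. Two cases are not settled here.
The first is that of a scalar conductivity with a known heat capacity: in
Theorem \ref{thm:iso} the heat capacity varies with $\eps$, and in
Theorem \ref{thm:aniso} the conductivities are anisotropic. The second is that of
Lipschitz or smoother media with a general diffusivity. There our construction is
ruled out, but we do not prove uniqueness.

\end{document}
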